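\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\S}{\mathbf{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Skew Branes]{Skew Branes and Quadric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a skew brane we mean a closed submanifold of codimension two in Euclidean space, no two of whose tangent spaces are parallel. We show: \emph{For $n\ge2$, a connected $C^2$ hypersurface of $\R^{n+2}$ with a point of nonzero Gauss--Kronecker curvature contains a skew brane unless it lies on a quadric.} No convexity is assumed. Consequently: \emph{In every dimension, the absence of skew branes singles out the ellipsoids among closed hypersurfaces.} We also prove two conjectures of Tabachnikov and Tyurina, on skew branes in convex cylinders and on zeros of non-closed $1$-forms.
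\end{abstract}

\maketitle

\section{Introduction}

An immersion of a closed connected $n$-manifold into $\R^{n+2}$ is a \emph{skew brane} if its tangent spaces at distinct points are never parallel. For $n=1$ these are the skew loops, which B. Segre \cite{segre} discovered in 1968, observing at the same time that none lies on an ellipsoid. Ghomi and Solomon \cite{gs} proved a converse: a connected surface with a point of positive curvature is free of skew loops only if it is quadric. Segre's observation has since been extended to all dimensions and all signatures by White \cite{white}, Tabachnikov \cite{tab}, and Sha and Solomon \cite{ss}; see also \cite{ghomi}. The converse has stayed in $\R^3$, where Solomon \cite{solomon} extended it to surfaces with a transverse plane oval. For $n\ge2$ the examples of Tabachnikov and Tyurina \cite{tt} are special perturbations of an odd-dimensional round sphere and of the Clifford torus, and to our knowledge no converse was known even for convex hypersurfaces. We prove it here for every $n\geq2$, with no restriction on the signs of the principal curvatures:

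\begin{thm}\label{thm:main}
Let $n\ge2$, and let $F\colon M\to\R^{n+2}$ be a $C^2$ immersion of a connected $(n+1)$-manifold whose Gauss--Kronecker curvature does not vanish identically. These conditions are equivalent:
\begin{enumerate}
\item $F(M)$ lies on a quadric.
\item $F(M)$ contains no $C^1$ skew brane.
\item $F(M)$ contains no $C^2$ embedded skew brane diffeomorphic to $\S^1\times\S^{n-1}$.
\end{enumerate}
\end{thm}

The new implication is $3\Rightarrow1$, and it is local: skew branes occur in every neighborhood of a point where the curvature is nonzero and the hypersurface is not locally quadric (Theorem \ref{thm:local}). The hypothesis on the curvature cannot be weakened to allow even one vanishing principal curvature (Appendix \ref{app:degenerate}). Closed hypersurfaces satisfy it automatically, so with \cite{gs} for $n=1$ we obtain:

\begin{cor}\label{cor:ellipsoid}
For every $n\ge1$, a closed connected $C^2$ hypersurface immersed in $\R^{n+2}$ contains no $C^2$ skew brane if and only if it is an ellipsoid.
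\end{cor}

The proof in \cite{gs} constructs a skew loop on the cylinder over an asymmetric oval, and transplants it to a neighborhood of a small plane section. Two obstacles keep this method from giving Theorem \ref{thm:main}. Small closed sections exist only where the second fundamental form is definite. Moreover, the method produces embedded spheres, and by a theorem of Lai \cite{lai}, \cite[Theorem 1]{tt} an embedded sphere of even dimension is never skew. For odd $n$, the required statement about cylinders was posed as a problem by Tabachnikov \cite[Problem 5]{tab}. It was then conjectured in \cite[Conjectures 3.1 and 3.2]{tt}, together with a general statement about $1$-forms that implies it. We prove both conjectures as well. An \emph{ovaloid} is a smooth closed convex hypersurface of positive curvature.

\begin{thm}\label{thm:cylinder}
Let $\Sigma\subset\R^{n+1}$ be an ovaloid, $n\ge2$. Some smooth function on $\Sigma$ has a skew graph in $\Sigma\times\R$ if and only if $n$ is odd and $\Sigma$ is not centrally symmetric.
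\end{thm}

\begin{thm}\label{thm:form}
Let $X$ be a closed connected manifold with zero Euler characteristic, and $\alpha$ a smooth $1$-form on $X$ that is not closed. Then $\alpha+dh$ vanishes nowhere for some smooth function $h$.
\end{thm}

Our proof of Theorem \ref{thm:main} uses neither of these results. It rests on comparing the second fundamental forms at two points $p$, $q$ of a hypersurface along the intersection of their tangent hyperplanes. On a quadric the two restrictions are proportional. When they are not, we call the pair $(p,q)$ \emph{twisted}. In Section \ref{sec:prelim} we describe parallel tangent spaces as zeros of a $1$-form, which is exact on a paraboloid. In Section \ref{sec:twisted} we show that only quadrics have an open set of untwisted pairs. Section \ref{sec:tubes} provides a copy of $\S^1\times\S^{n-1}$ in each paraboloid whose parallel pairs form finitely many nondegenerate circles. In Section \ref{sec:removal} we prove that, on a nearby hypersurface, one twisted pair near such a circle suffices to remove the whole circle. A blow-up argument in Section \ref{sec:proof} finds these pairs for all the circles at once. Theorems \ref{thm:cylinder} and \ref{thm:form} are proved in Section \ref{sec:cylinders}. The appendices treat degenerate hypersurfaces, open problems, and the sources of our methods.

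\section{Preliminaries: Skew Branes on Graphs and Quadrics}\label{sec:prelim}

From now on $n\ge2$, $V:=\R^{n+1}$, and $\R^{n+2}=V\times\R$. Affine bijections preserve skew branes and quadrics, so locally we may work with the graph of a $C^2$ function $f$ on an open subset of $V$. Its Gauss--Kronecker curvature is nonzero over $p$ exactly when the Hessian $f''_p$ is nondegenerate; we then call the point \emph{nondegenerate}. Define a covector on $V$ and a $1$-form on pairs of points by
\[
\ell(p,q):=df_p-df_q,\qquad \omega:=\ell(p,q)(dp)+\ell(q,p)(dq).
\]
The \emph{lift} of a hypersurface $N\subset V$ is its image under $x\mapsto(x,f(x))$.

\begin{lem}\label{lem:omega}
If the lift of $N$ has parallel tangent spaces over $p$ and $q$, then $\omega$ vanishes on $T_pN\times T_qN$. The converse holds when $\ell(p,q)\ne0$.
\end{lem}

\begin{proof}
The tangent space over $p$ is $\{(X,df_p(X)):X\in T_pN\}$. So those over $p$ and $q$ agree if and only if $T_pN=T_qN\subset\ker\ell(p,q)$.
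\end{proof}

For a nondegenerate symmetric bilinear form $Q$ on $V$, put
\[
f_\infty(x):=\tfrac12Q(x,x),\qquad E(p,q):=\tfrac12Q(p-q,p-q).
\]
When $f=f_\infty$ we have $\ell(p,q)=Q(p-q,\cdot)$ and $\omega=dE$.

Pairs of nearby points are controlled by the Gauss map, which assigns to each point of an immersed manifold its tangent space in the Grassmannian.

\begin{lem}\label{lem:diagonal}
Let $\phi_k\to\phi$ in $C^2$ be immersions of a closed manifold $N$, and suppose that the Gauss map of $\phi$ is an immersion. Then the diagonal of $N\times N$ has a neighborhood in which, for all large $k$, no pair of distinct points has parallel tangent spaces under $\phi_k$. If $\phi$ is also skew, then so is $\phi_k$ for large $k$.
\end{lem}

\begin{proof}
The Gauss maps converge in $C^1$ to an immersion, so for large $k$ they are injective on all balls of some fixed radius. The last assertion follows by compactness.
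\end{proof}

\begin{note}\label{note:quadrics}
A \emph{quadric} is the zero set of a nonzero polynomial of degree at most two. We use two standard facts.

(i) Let $P$ be an irreducible real polynomial, with a zero $x$ at which $dP\ne0$. Then $P$ divides every polynomial that vanishes on a neighborhood of $x$ in $\{P=0\}$; see \cite[Section 4.5]{bcr}.

(ii) By the affine classification, a quadric that contains a $C^2$ hypersurface with a nondegenerate point is affinely equivalent either to a nonzero level set of a nondegenerate quadratic form, or to the graph of some $f_\infty$. All of its points are then smooth and nondegenerate, and by (i) any open piece determines it.
\end{note}

Call a point of $M$ \emph{quadric} if $F$ maps some neighborhood of it into a quadric.

\begin{lem}\label{lem:spread}
Let $F$ be as in Theorem \ref{thm:main}, and let $Y$ be a component of the set of nondegenerate points. If every point of $Y$ is quadric, then $F(M)$ lies on a quadric.
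\end{lem}

\begin{proof}
By Note \ref{note:quadrics}(ii), $F(Y)$ lies on a single quadric, which has nonzero curvature everywhere. At any point in the closure of $Y$, continuity shows that $F$ has the same curvature as this quadric, up to sign. Thus $Y$ is closed as well as open, and $Y=M$.
\end{proof}

\begin{proof}[\bf Proof of $1\Rightarrow2\Rightarrow3$ in Theorem \ref{thm:main}]
Sha and Solomon \cite[Theorem 1.1]{ss} prove that no $C^1$ skew brane lies on a level set of a nondegenerate quadratic form. By Note \ref{note:quadrics}(ii), only the graph of $f_\infty$ remains; compare \cite{tab}. Let $N$ be a closed hypersurface immersed in $V$. If $E$ vanished on all of $N\times N$, then $N$ would lie in a $Q$-isotropic affine subspace, hence in a hyperplane, which is impossible. So $E$ has a nonzero extreme value on $N\times N$. There $\ell\ne0$ and $\omega=dE=0$, and the lift of $N$ has parallel tangent spaces by Lemma \ref{lem:omega}. The implication $2\Rightarrow3$ is trivial.
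\end{proof}

\section{Twisted Pairs}\label{sec:twisted}

A pair $(p,q)$ is \emph{regular} for $f$ if $\ell(p,q)\ne0$, and both $f''_p$ and $f''_q$ are nondegenerate on $V$ and on the hyperplane $H:=\ker\ell(p,q)$. This is an open condition. A regular pair is \emph{twisted} if $f''_p|_H$ and $f''_q|_H$ are not proportional. Note that $H$ is the projection to $V$ of the intersection of the two tangent hyperplanes of the graph, translated to the origin. The goal of this section is:

\begin{prop}\label{prop:twisted}
If a regular pair $(p_0,q_0)$ is not a limit of twisted pairs, then the graph of $f$ near $p_0$ lies on a quadric.
\end{prop}

We first recall why umbilic hypersurfaces are spheres, in a form that needs only two derivatives.

\begin{lem}\label{lem:umbilic}
Let $B$ be a nondegenerate symmetric bilinear form on $V$, and $L$ a connected open piece of a regular level set of a $C^2$ function $g$. Suppose that on each tangent space of $L$ the form $B$ is nondegenerate and $g''$ is a nonzero multiple of $B$. Then $B(x-c,x-c)$ is a nonzero constant on $L$ for some $c\in V$.
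\end{lem}

\begin{proof}
Normalize the $B$-gradient of $g$ along $L$ to get a $C^1$ field $\nu$ with $B(\nu,\nu)=\pm1$. For tangent vectors $X,Y$, the vector $d\nu(X)$ is tangent, and $B(d\nu(X),Y)$ is $g''(X,Y)$ times the normalizing factor. Hence $d\nu(X)=\kappa X$ for a nowhere vanishing function $\kappa$. Locally, $n$ of the linear coordinates of $V$, say $x_1,\dots,x_n$, form a chart on $L$. In this chart $\partial_j\nu_i=\kappa\,\delta_{ij}$ for $i,j\le n$, so $\nu_i$ depends on $x_i$ alone. Thus $\kappa$ depends on $x_1$ alone, and also on $x_2$ alone. It is therefore constant, and $\nu=\kappa(x-c)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:twisted}]
After a translation and the subtraction of an affine function from $f$, we have $p_0=0$, $f(0)=0$ and $df_{q_0}=0$. Put $B:=f''_{q_0}$. All pairs $(p,q)$ near $(0,q_0)$ are regular and untwisted. So for each $q$ near $q_0$, Lemma \ref{lem:umbilic} applies near $0$ to the level sets of $f-df_q$, with the form $f''_q$.

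Take first $q=q_0$, and work in a neighborhood of $0$ where the level sets of $f$ are connected. For small $t$, the set $\{f=t\}$ lies in the zero set of a polynomial
\[
P_t(x)=B(x,x)+b_t(x)+d_t,\qquad b_t\in V^*,\quad d_t\in\R,
\]
and $dP_t\ne0$ along it. We will show that $b_t$ is affine in $t$ and that $d_t$ is a polynomial of degree at most two. The graph then lies on the quadric $\{(x,z):P_z(x)=0\}$.

Since $f''_{q_0}$ is nondegenerate, every small covector $m$ equals $df_q$ for some $q$ near $q_0$. So the set $\{f=m\}$ lies, near $0$, in the zero set of a polynomial $G$ whose quadratic part is nondegenerate. Choose $m$ independent of $df_0$, and such that $B$ does not vanish identically on $\ker m\cap\ker df_0$. Generic $m$ have these properties, because $B$ is nondegenerate on $\ker df_0$ and $n\ge2$.

For small $t$, consider the hyperplane $\Lambda_t:=\{m=t\}$. Near $0$, the set $\{f=t\}\cap\Lambda_t$ is a nonempty hypersurface of $\Lambda_t$, on which both $P_t$ and $G$ vanish and the differential of $P_t|_{\Lambda_t}$ does not. The polynomial $P_t|_{\Lambda_t}$ is irreducible. Indeed, if it factored, this hypersurface would be flat and $B$ would vanish on its tangent spaces, contrary to the choice of $m$. By Note \ref{note:quadrics}(i), $G=\gamma_tP_t$ on $\Lambda_t$ for some $\gamma_t\in\R$. Comparing quadratic parts on $\ker m$, we see that $\gamma_t$ is independent of $t$. It is nonzero, since a nondegenerate form in three or more variables cannot vanish on a hyperplane. Rescale $G$ to make $\gamma_t=1$, and fix $v$ with $m(v)=1$. For $X\in\ker m$ we get
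\[
b_t(X)+t\,b_t(v)+d_t=G(X+tv)-B(X+tv,X+tv).
\]
The right side is a polynomial of degree at most two in $(X,t)$. Hence $b_t|_{\ker m}$ is affine in $t$, and $t\,b_t(v)+d_t$ has degree at most two. Two independent choices of $m$ now show that $b_t$ is affine in $t$, and the claim about $d_t$ follows.
\end{proof}

\section{Tubes of Revolution}\label{sec:tubes}

Since $\dim V\ge3$, either $Q$ or $-Q$ is positive definite on some plane. Reflecting $\R^{n+2}$ if necessary, we may therefore write
\begin{equation}\label{eq:split}
V=\C\times\R^{n-1},\qquad Q\big((\zeta,y),(\zeta,y)\big)=|\zeta|^2+Q'(y,y).
\end{equation}
Let $R_\theta(\zeta,y):=(e^{i\theta}\zeta,y)$ and $J(\zeta,y):=(i\zeta,0)$. Let $\Pi:=\R\times\R^{n-1}$ be the meridian hyperplane, $r$ its first coordinate, and $e:=(1,0)$. For $a,b\in\Pi$, the vector $Ja$ is $Q$-orthogonal to $\Pi$, and $Q(Ja,Jb)=r(a)r(b)$.

As $\dim\Pi=n\ge2$, we can choose a $Q$-orthogonal basis $e_1,\dots,e_n$ of $\Pi$, with $Q(e_i,e_i)=\epsilon_i=\pm1$, \emph{no member of which is parallel to $e$}. Fix distinct positive numbers $\alpha_i$, and for small $\delta>0$ define
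\[
\sigma_0:=\Big\{\sum\xi_ie_i:\sum\xi_i^2/\alpha_i^2=1\Big\},\qquad
\sigma:=e+\delta\sigma_0,\qquad N:=\bigcup_\theta R_\theta\,\sigma .
\]
We call $N$ a \emph{tube}. It is an embedded copy of $\S^1\times\S^{n-1}$. Let $Z$ be the set of critical points of $E|_{N\times N}$ off the diagonal.

\begin{prop}\label{prop:tube}
For all sufficiently small $\delta$:
\begin{itemize}
\item[(a)] The Gauss map of the lift of $N$ by $f_\infty$ is an immersion.
\item[(b)] $Z$ consists of $2n+4$ circles $\{(R_\theta a,R_\theta b)\}$, with $a\in\sigma$ and $b\in\sigma\cup R_\pi\sigma$. Along each circle, $E\ne0$ and the Hessian of $E$ is transversally nondegenerate.
\item[(c)] The projection of $Z$ to the first factor of $N\times N$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose the derivative of the Gauss map vanishes on $X\in T_aN$, where we may take $a\in\sigma$. Then for every tangent field $Y$ on $N$, the derivative along $X$ of the lifted field $(Y,Q(x,Y))$ is tangent to the lift. That is, $D_XY\in T_aN$ and $Q(X,Y)=0$. Taking $Y=Jx$ gives $X\in T_a\sigma$. Now take $Y$ tangent to $\sigma$ with $Y(a)=X$. Since $\sigma$ has positive curvature, $D_XY\in T_aN$ forces $X=0$.

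(b) For $a,b\in\sigma$ we have
\[
2E(R_\theta a,R_{\theta+\varphi}b)=r(a)^2+r(b)^2-2r(a)r(b)\cos\varphi+Q'\big(y(a)-y(b),y(a)-y(b)\big).
\]
At a critical point $\sin\varphi=0$. There the second derivative in $\varphi$ is nonzero, and the mixed second derivatives involving $\varphi$ vanish. So it suffices to study $E$ on $\sigma\times\sigma$ and on $\sigma\times R_\pi\sigma$. In either case, a pair $a\ne b$ is critical exactly when $Q(a-b,\cdot)$ annihilates the tangent spaces at both points.

\emph{Case 1: $a=e+\delta v$ and $b=e+\delta w$, with $v\ne w$ in $\sigma_0$.} The two tangent spaces are parallel, so $w=-v$, and $Q(v,\cdot)$ annihilates $T_v\sigma_0$. Since the numbers $\epsilon_i\alpha_i^2$ are distinct, this means that $v=\pm\alpha_ie_i$ for some $i$. Near $(\alpha_1e_1,-\alpha_1e_1)$, say, use the last $n-1$ coordinates $\xi_i$ of $v$ and $\eta_i$ of $w$. Up to higher order terms, $2E/\delta^2$ equals
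\[
4\epsilon_1\alpha_1^2+\sum_{i\ge2}\alpha_i^{-2}\Big[(\epsilon_i\alpha_i^2-\epsilon_1\alpha_1^2)(\xi_i-\eta_i)^2-\epsilon_1\alpha_1^2(\xi_i+\eta_i)^2\Big].
\]
So these $2n$ critical points are nondegenerate and have nonzero critical values.

\emph{Case 2: $a=e+\delta v$ and $b=R_\pi(e+\delta w)$, with $v,w\in\sigma_0$.} Here
\[
E=2+2\delta\big(r(v)+r(w)\big)+\tfrac12\delta^2\,Q(v-R_\pi w,\,v-R_\pi w).
\]
Let $v_0$ be the point of $\sigma_0$ where $r$ is greatest. The function $r(v)+r(w)$ has four critical points $(\pm v_0,\pm v_0)$, all nondegenerate. Hence for small $\delta$, $E$ has exactly four critical points, one near each of these, all nondegenerate and with values near $2$.

(c) In Case 2, the pairs $(v_0,v_0)$ and $(-v_0,-v_0)$ are themselves critical, because their chords $a-b$ are parallel to $e$, and $Q(e,\cdot)=dr$ on $\Pi$. By symmetry, the other two critical pairs are $(v_1,w_1)$ and $(w_1,v_1)$, with $v_1$ near $v_0$ and $w_1$ near $-v_0$. We must show that the points $\pm\alpha_ie_i$, $\pm v_0$, $v_1$, $w_1$ are distinct.

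If $v_0=\pm\alpha_ie_i$, then $Q(e_i,\cdot)$ and $Q(e,\cdot)$ both annihilate $T_{v_0}\sigma_0$, so $e_i$ is parallel to $e$. This was excluded. Nor is $v_0$ parallel to $e$, for then $Q(v_0,\cdot)$ would annihilate $T_{v_0}\sigma_0$ and $v_0$ would be one of the $\pm\alpha_ie_i$. Finally, suppose $v_1=v_0$ or $w_1=-v_0$. Then the chord of $(v_1,w_1)$ is parallel to $e$, so both equalities hold and $y(v_0)=y(-v_0)$. This makes $v_0$ parallel to $e$, a contradiction.
\end{proof}

\section{Removing the Critical Circles}\label{sec:removal}

Fix a tube $N$ as in Proposition \ref{prop:tube}, and functions $f_k\to f_\infty$ in $C^2$ on a neighborhood of $N$. We write $\ell_k$ and $\omega_k$ for the objects associated with $f_k$.

\begin{prop}[Removal Lemma]\label{prop:removal}
Suppose that each circle of $Z$ contains a point $\lim(p_k,q_k)$, where $(p_k,q_k)$ is twisted for $f_k$. Then for large $k$ there are $C^2$ hypersurfaces $N_k$, converging to $N$ in $C^2$, whose lifts by $f_k$ are skew.
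\end{prop}

The proof takes three lemmas, for which we need some notation. Choose smooth coordinates $(x,u)\in\sigma\times(-1,1)$ near $\sigma$ in $\Pi$, with $\sigma=\{u=0\}$. Rotate them to obtain coordinates $(x,u)\in N\times(-1,1)$ near $N$ in $V$. If $(p,q)\in Z$, then $\ell_\infty(p,q)$ is a nonzero covector annihilating $T_pN$ and $T_qN$. It is therefore nonzero on $\partial_u$ at both points.

Let $C\subset N$ be the projection of $Z$ to the first factor. By Proposition \ref{prop:tube}, $C$ is a disjoint union of circles, and $Z=\{(t,\iota t):t\in C\}$ for an involution $\iota$ of $C$ that commutes with rotations. A prime will denote the derivative along $C$ with respect to the angle of rotation. Given $f$ and a $C^1$ map $c\colon C\to V$, write $p:=c$ and $q:=c\circ\iota$, and define a function on $C$ by
\[
\Phi_f(c):=\ell(p,q)(p').
\]
We abbreviate $\Phi_{f_k}$ to $\Phi_k$. Since $f$ is $C^2$, the map $\Phi_f$ is differentiable from $C^1$ maps to continuous functions. Its derivative in the direction $\xi$, with $\eta:=\xi\circ\iota$, is $f''_p(\xi,p')-f''_q(\eta,p')+\ell(\xi')$, where $\ell=\ell(p,q)$. As $\ell'=f''_p(p',\cdot)-f''_q(q',\cdot)$, this can be written
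\begin{equation}\label{eq:variation}
d\Phi_f(\xi)=\big(\ell(\xi)\big)'+f''_q(q',\xi)-f''_q(p',\eta).
\end{equation}

The first lemma reduces the problem to one about curves.

\begin{lem}\label{lem:curves}
Suppose that maps $c_k\colon C\to V$ converge in $C^2$ to the inclusion, and that
\begin{equation}\label{eq:sign}
\Phi_k(c_k)(t)\cdot\Phi_k(c_k)(\iota t)>0\qquad\text{for all }t\in C.
\end{equation}
Then the conclusion of Proposition \ref{prop:removal} holds.
\end{lem}

\begin{proof}
Near each circle of $C$, use coordinates $(\theta,s,u)$, where $s\in\R^{n-1}$ is a coordinate on $\sigma$ and the circle is $\{s=0,\,u=0\}$. After reparametrization, the corresponding component of $c_k$ is $\theta\mapsto(\theta,s_k(\theta),u_k(\theta))$, with $s_k,u_k\to0$ in $C^2$. Along this curve put
\[
\kappa_{k,i}(\theta):=-\ell_k(\partial_{s_i})/\ell_k(\partial_u),\qquad\text{where }\ell_k=\ell_k(c_k,c_k\circ\iota).
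\]
These functions tend to $0$ in $C^1$. Let $\chi(s)$ be a fixed cutoff function, equal to $1$ near $0$, whose support is so small that different circles do not interfere. Define
\[
h_k(\theta,s):=\chi(s)\Big(u_k(\theta)+\sum_i\int_\theta^{\theta+s_i-s_{k,i}(\theta)}\kappa_{k,i}(\tau)\,d\tau\Big),
\]
and extend by zero to the rest of $N$. Then $h_k$ is $C^2$, and $h_k\to0$ in $C^2$. Let $N_k:=\{u=h_k(x)\}$. It contains $c_k$, and its tangent spaces along $c_k$ are spanned by $c_k'$ and the vectors $\partial_{s_i}+\kappa_{k,i}\partial_u$. Both $\ell_k$ and $d\theta$ annihilate the latter vectors. Hence
\begin{equation}\label{eq:restrict}
\ell_k|_{TN_k}=\lambda\,d\theta\quad\text{along }c_k,\qquad\text{where }\lambda:=\Phi_k(c_k)/d\theta(c_k').
\end{equation}

Identify $N_k$ with $N$ by the coordinate $x$. Then $\omega_k$, restricted to $N_k\times N_k$, converges in $C^1$ to $dE$ on $N\times N$. Near a circle of $Z$, use as coordinates the angle $\theta$ of the first point and $w:=(\varphi,s,\tilde s)$. Here $\varphi$ is the difference of the two angles, less its value on the circle, and $s,\tilde s$ are the meridian coordinates of the two points. Write
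\[
\omega_k=U_k\,d\theta+W_k\cdot dw .
\]
The function $E$ depends on $w$ alone, and has a nondegenerate critical point at $w=0$. So $\partial_wU_k\to0$, while $\partial_wW_k$ converges to the Hessian of $E$. Hence there are $\rho,m>0$ such that, for large $k$ and $|w|,|\hat w|\le\rho$,
\begin{equation}\label{eq:lipschitz}
|W_k(\theta,w)-W_k(\theta,\hat w)|\ge m\,|w-\hat w|\ge|U_k(\theta,w)-U_k(\theta,\hat w)|.
\end{equation}
For each $\theta$, the curve $(c_k,c_k\circ\iota)$ has a point $(\theta,w)$ with $|w|<\rho$. By \eqref{eq:restrict} and \eqref{eq:sign}, at this point $\omega_k=\lambda\,d\theta+\tilde\lambda\,(d\theta+d\varphi)$ with $\lambda\tilde\lambda>0$. Thus
\[
|U_k(\theta,w)|=|\lambda+\tilde\lambda|>|\tilde\lambda|=|W_k(\theta,w)|.
\]
If $\omega_k$ vanished at some $(\theta,\hat w)$ with $|\hat w|\le\rho$, then \eqref{eq:lipschitz} would give the opposite inequality. So $\omega_k$ has no zeros in a fixed neighborhood of $Z$.

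Lemma \ref{lem:diagonal} and Proposition \ref{prop:tube}(a) exclude parallel pairs in a fixed neighborhood of the diagonal. Outside these two neighborhoods $dE$ is bounded away from zero, so $\omega_k\ne0$ for large $k$. By Lemma \ref{lem:omega}, the lift of $N_k$ is skew.
\end{proof}

It remains to achieve \eqref{eq:sign}. Fix $(a,b)\in Z$, and let $C_0$ be the union of the circles of $C$ through $a$ and $b$; these two circles coincide when $b=R_\pi a$. The set $C_0$ is invariant under $\iota$, so we may treat it separately from the rest of $C$. First we make $\Phi_k$ constant.

\begin{lem}\label{lem:constant}
Let $(p_k,q_k)\to(a,b)$, and let $Y_k\in\ker\ell_k(p_k,q_k)$ converge to $Jb$. For large $k$ there are maps $c_k\colon C_0\to V$, converging in $C^2$ to the inclusion, such that $c_k(a)=p_k$, $c_k(b)=q_k$, and $\Phi_k(c_k)$ is a constant $\lambda_k$. If $\lambda_k=0$, then $c_k'(b)=Y_k$.
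\end{lem}

\begin{proof}
Put $T:=\pi$ if $b=R_\pi a$, and $T:=2\pi$ otherwise. The arcs $R_ta$ and $R_tb$, $0\le t\le T$, cover $C_0$ and overlap at most at their endpoints. Choose smooth maps $x_k\colon C_0\to N$, converging in $C^2$ to the inclusion, such that $x_k(a)$, $x_k(b)$ and $x_k'(b)$ are the $x$-components of $p_k$, $q_k$ and $Y_k$. Fix a smooth function $\beta$ with compact support in $(0,T)$ and integral $1$. For small parameters $\lambda$ and $\tau$, consider curves given in the coordinates $(x,u)$ by
\[
p(t)=\big(x_k(R_ta),\,u(t)\big),\qquad q(t)=\big(R_{\tau\beta(t)}\,x_k(R_tb),\,\tilde u(t)\big),
\]
and subject to
\begin{equation}\label{eq:ode}
\ell_k(p,q)(p')=\lambda=\ell_k(q,p)(q'),\qquad p(0)=p_k,\quad q(0)=q_k.
\end{equation}
Since $\ell_k(\partial_u)\ne0$, this is an initial value problem for $(u,\tilde u)$ with a $C^1$ right-hand side. We want the curves to close up. That is, $(u(T),\tilde u(T))$ should equal $(u(0),\tilde u(0))$ when $T=2\pi$, and $(\tilde u(0),u(0))$ when $T=\pi$. Let $\Psi_k(\lambda,\tau)\in\R^2$ be the difference between $(u(T),\tilde u(T))$ and this target.

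In the limiting problem, the function is $f_\infty$, the map $x_k$ is the inclusion, and the initial values vanish. For $\lambda=\tau=0$ its solution is $u=\tilde u=0$. So for large $k$, the maps $\Psi_k$ are defined and continuous on a fixed neighborhood of the origin. They converge uniformly there to a smooth map $\Psi_\infty$ with $\Psi_\infty(0)=0$.

We claim that $d\Psi_\infty(0)$ is invertible. With dots denoting variations, the variations of $p$ and $q$ are $\xi=\dot u\,\partial_u$ and $\eta=\dot{\tilde u}\,\partial_u+\dot\tau\beta\,q'$. Along the unperturbed solution $\partial_u$ is $Q$-orthogonal to $p'$ and $q'$, while $\gamma:=Q(p',q')$ is a nonzero constant and $\ell(q')=0$. Formula \eqref{eq:variation}, applied to each equation in \eqref{eq:ode}, gives
\[
\dot\lambda=\big(\ell(\xi)\big)'-\gamma\beta\dot\tau,\qquad
\dot\lambda=-\big(\ell(\eta)\big)'+\gamma\beta\dot\tau .
\]
Integrating, we find that $\dot u(T)$ and $\dot{\tilde u}(T)$ are fixed nonzero multiples of $T\dot\lambda+\gamma\dot\tau$ and $T\dot\lambda-\gamma\dot\tau$ respectively. This proves the claim.

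By the Brouwer degree, $\Psi_k$ has zeros $(\lambda_k,\tau_k)\to0$. For these parameters, $p$ and $q$ fit together to form a continuous map $c_k$ on $C_0$. Its $x$-component is smooth, and $\Phi_k(c_k)=\lambda_k$ on both arcs. This equation expresses the derivative of the $u$-component of $c_k$ at $t$ as a $C^1$ function of $t$ and of the values of that component at $t$ and $\iota t$. Hence $c_k$ is $C^2$, also at the junctions, and converges in $C^2$ to the inclusion. Finally, if $\lambda_k=0$, then $c_k'(b)$ and $Y_k$ both lie in $\ker\ell_k(p_k,q_k)$ and have the same $x$-component. So they are equal.
\end{proof}

If $\lambda_k\ne0$, then \eqref{eq:sign} holds on $C_0$. Twisting enters when $\lambda_k=0$.

\begin{lem}\label{lem:push}
Let $f$ be $C^2$, and let $c\colon C_0\to V$ be a $C^2$ map with $\Phi_f(c)\equiv0$, along which $\ell\ne0$. Suppose that at the point $a$, the covectors $f''_p(q',\cdot)$ and $f''_q(q',\cdot)$ have linearly independent restrictions to $\ker\ell$. Then $c$ is a $C^2$ limit of maps for which $\Phi_f>0$.
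\end{lem}

\begin{proof}
It suffices to show that the operator \eqref{eq:variation} has dense image in the continuous functions on $C_0$. For then $d\Phi_f(\xi)>0$ for some $C^1$ field $\xi$, which we may take to be smooth, and $\Phi_f(c+s\xi)>0$ for all small $s>0$.

Let $\mu$ be a signed measure that annihilates the image, and put $\tilde\mu:=\iota_*\mu$. Changing variables by $\iota$ in the last term of \eqref{eq:variation}, we get
\begin{equation}\label{eq:adjoint}
\int\big(\ell(\xi)\big)'\,d\mu+\int f''_q(q',\xi)\,d\mu-\int f''_p(q',\xi)\,d\tilde\mu=0
\end{equation}
for all $C^1$ fields $\xi$. Choose a $C^1$ field $\nu$ with $\ell(\nu)\equiv1$. Testing \eqref{eq:adjoint} on multiples of $\nu$ gives, in the sense of distributions,
\begin{equation}\label{eq:linear}
\mu'=f''_q(q',\nu)\,\mu-f''_p(q',\nu)\,\tilde\mu .
\end{equation}
The right side is a measure, so $\mu$ has a bounded density, and so does $\tilde\mu$. Applying \eqref{eq:linear} twice more shows that these densities are continuous, and then that they are $C^1$. We denote them again by $\mu$ and $\tilde\mu=\mu\circ\iota$. Next, testing \eqref{eq:adjoint} on sections of $\ker\ell$ shows that at each point
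\[
\mu\,f''_q(q',\cdot)=\tilde\mu\,f''_p(q',\cdot)\qquad\text{on }\ker\ell .
\]
By hypothesis, then, $\mu(a)=\tilde\mu(a)=0$. Now \eqref{eq:linear} and its image under $\iota$ form a homogeneous linear system of ordinary differential equations for $(\mu,\tilde\mu)$. So both functions vanish on the circle through $a$, which means that $\mu$ vanishes on $C_0$. The Hahn--Banach theorem gives the required density.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:removal}]
Let $(p_k,q_k)\to(a,b)\in Z$ be twisted pairs, and put $H_k:=\ker\ell_k(p_k,q_k)$. The Hessians of $f_k$ at $p_k$ and $q_k$ restrict to nondegenerate forms on $H_k$ that are not proportional. So they differ by a nonscalar operator. Pairing the two forms with $Y\in H_k$ gives dependent covectors only if $Y$ lies in an eigenspace of this operator, and these eigenspaces are nowhere dense in $H_k$. Since $H_k\to\ker\ell_\infty(a,b)$, which contains $Jb$, we may choose $Y_k\in H_k$ outside the eigenspaces with $Y_k\to Jb$.

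Lemma \ref{lem:constant} now gives maps $c_k$ on $C_0$. Whenever $\lambda_k=0$, Lemma \ref{lem:push} applies, and we perturb $c_k$ by less than $1/k$ in $C^2$ to make $\Phi_k$ positive. In either case \eqref{eq:sign} holds on $C_0$. Do this for each of the finitely many sets $C_0$, and apply Lemma \ref{lem:curves}.
\end{proof}

\section{Hypersurfaces without Skew Branes Are Quadric}\label{sec:proof}

We now prove the local form of the main theorem.

\begin{thm}\label{thm:local}
Let $f$ be a $C^2$ function near $0\in V$, with nondegenerate Hessian at $0$. Suppose that over no neighborhood of $0$ does the graph of $f$ lie on a quadric. Then over every neighborhood of $0$, the graph contains a $C^2$ embedded skew brane diffeomorphic to $\S^1\times\S^{n-1}$.
\end{thm}

The idea is to magnify the graph until it resembles a paraboloid, and to place a tube so that every circle of $C$ comes close to non-quadric points. This takes some care, because the quadric points of a $C^2$ hypersurface can be dense without being everything.

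\begin{proof}
Restrict $f$ to a ball on which its Hessian is nondegenerate, and let $Q$ be the Hessian at $0$. Replacing $f$ by $-f$ if necessary, we may assume that $Q$ is positive definite on some plane. Let $S$ be the closed set of points over which the graph is not quadric. Then $0\in S$.

\emph{Step 1: Magnification.} Let $D_k$ be the open ball of radius $1/k$ about $0$. We choose a nonempty open set $O_k\subset D_k$ which is not dense in $D_k$, and whose boundary in $D_k$ lies in $S$. If $D_k\subset S$, any smaller ball will do. Otherwise, let $O_k$ be a component of $D_k\setminus S$. By Note \ref{note:quadrics}(ii), the graph over $O_k$ lies on a single quadric. Since $0\in S$, it follows that $O_k$ is not dense in $D_k$.

Choose $\rho_k>0$ so small that $O_k$ and $D_k\setminus O_k$ each contain a ball of radius $k\rho_k$. On the segment joining the centers of these balls there is a point $x_k$ such that $O_k$ fills exactly half the volume of the ball of radius $\rho_k$ about $x_k$. Define
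\[
f_k(x):=\rho_k^{-2}\big(f(x_k+\rho_kx)-f(x_k)-\rho_k\,df_{x_k}(x)\big),\qquad|x|<k.
\]
The graph of $f_k$ is affinely equivalent to a piece of the graph of $f$ over $D_k$, and $f_k\to f_\infty$ in $C^2$ on compact sets.

Put $S_k:=(S-x_k)/\rho_k$ and $\widetilde O_k:=(O_k-x_k)/\rho_k$. After passing to a subsequence, the distance functions to $\widetilde O_k$ and to its complement converge locally uniformly. Let $A$ and $A'$ be the zero sets of the two limits. These closed sets cover $V$. Each has positive measure, since any neighborhood of its intersection with the closed unit ball contains half the volume of that ball. A segment from $\widetilde O_k$ to its complement, within $|x|<k$, must meet $S_k$. Therefore
\begin{equation}\label{eq:limit}
\text{every point of }A\cap A'\text{ is a limit of points }p_k\in S_k .
\end{equation}

\emph{Step 2: Placing the tube.} Let $z_0$ and $z_0'$ be Lebesgue density points of $A$ and $A'$. The open set of $x$ with $E(x,z_0)>0$ and $E(x,z_0')>0$ is nonempty, and almost every one of its points is a density point of $A$ or of $A'$. So there are density points $z$ of $A$ and $z'$ of $A'$ with $E(z,z')>0$. The vector $z-z'$ then lies in a plane on which $Q$ is positive definite. Translations and homotheties of $V$ do not disturb Step 1, provided that we subtract an affine function from $f_k$ and rescale it. Thus we may assume that \eqref{eq:split} holds, with $z=e$ and $z'=-e$.

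Consider the tube of Section \ref{sec:tubes} for small $\delta$, and let $a_1,\dots,a_{2n+4}$ be the points where $C$ meets $\sigma$. Each $a_j$ lies within $O(\delta)$ of $e$, and each $R_\pi a_j$ lies within $O(\delta)$ of $-e$. By the density property, the vectors $v$ with $|v|<\delta$ for which $a_j+v\notin A$ or $R_\pi a_j+v\notin A'$ for some $j$ form a set of measure $o(\delta^{n+1})$. Hence we can fix a small $\delta$ and a vector $v$ outside this set. After moving the origin to $v$, every circle of $C$ meets both $A$ and $A'$. Being connected, it meets $A\cap A'$.

\emph{Step 3: Conclusion.} Each circle of $Z$ now contains a pair $(a,b)$ with $a\in A\cap A'$. By \eqref{eq:limit}, $a=\lim p_k$ with $p_k\in S_k$. Since $E(a,b)\ne0$, the pair $(a,b)$ is regular for $f_\infty$. So $(p_k,b)$ is regular for $f_k$ when $k$ is large. The graph of $f_k$ is not quadric near $p_k$, and Proposition \ref{prop:twisted} therefore gives a twisted pair for $f_k$ within $1/k$ of $(p_k,b)$. By Proposition \ref{prop:removal}, the graph of $f_k$ contains the required brane for all large $k$. Hence so does the graph of $f$ over $D_k$.
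\end{proof}

\begin{proof}[\bf Proof of $3\Rightarrow1$ in Theorem \ref{thm:main}]
Under condition (3), Theorem \ref{thm:local} makes every nondegenerate point quadric. Apply Lemma \ref{lem:spread}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:ellipsoid}]
The case $n=1$ is in \cite{gs}, so let $n\ge2$. A closed hypersurface is nondegenerate at a point farthest from the origin. If it has no $C^2$ skew brane, then by Theorem \ref{thm:main} it covers a compact component of a smooth quadric. That quadric is an ellipsoid, which is simply connected, so the covering is a diffeomorphism. The converse is the implication $1\Rightarrow2$.
\end{proof}

\begin{note}
The branes of Theorem \ref{thm:local} have immersed Gauss maps. By Lemma \ref{lem:diagonal} they survive $C^2$-small perturbations, so they can be taken smooth when $f$ is smooth.
\end{note}

\section{Cylinders over Asymmetric Ovaloids}\label{sec:cylinders}

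We begin with Theorem \ref{thm:form}, for which we quote the following result. It is due to Wilson \cite{wilson} in dimension three. In higher dimensions it follows from Asimov's construction of nonsingular Morse--Smale flows \cite{asimov}.

\begin{thm}[Wilson, Asimov]\label{thm:flow}
A closed connected manifold of dimension at least three with zero Euler characteristic carries a smooth nowhere vanishing vector field, all of whose limit sets lie in a union of finitely many closed orbits.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{thm:form}]
The open set $\Omega:=\{d\alpha\ne0\}$ is nonempty, so $\dim X\ge2$.

\emph{Case 1: $\dim X=2$.} Here $X$ is a torus or a Klein bottle, so there is a circle bundle $\pi\colon X\to\R/2\pi\mathbf Z$. The critical set of $g:=\cos\circ\,\pi$ consists of two fibers. After moving the fibration by a diffeomorphism, both of them meet $\Omega$. By Stokes' theorem, a further small push within $\Omega$ makes the integral of $\alpha$ over each of them nonzero. We can then choose $h_0$ so that $\alpha+dh_0$ is nonzero on the tangent lines of these two fibers, and hence on those of all nearby fibers. For every constant $K$, the form $\alpha+dh_0+K\,dg$ therefore has no zeros in a fixed neighborhood of the critical set of $g$. For large $K$ it has none elsewhere.

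\emph{Case 2: $\dim X\ge3$.} Let $W$ be the field given by Theorem \ref{thm:flow}, with closed orbits $\Gamma_1,\dots,\Gamma_l$. We first move $W$ by a diffeomorphism so that
\begin{equation}\label{eq:periods}
\int_{\Gamma_j}\alpha>0\qquad\text{for all }j.
\end{equation}
We may assume that each $\Gamma_j$ meets $\Omega$. At a point of $\Gamma_j\cap\Omega$, a generic $2$-plane does not contain the tangent line of $\Gamma_j$, and $d\alpha$ is nonzero on it. So there is a small chart, missing the other closed orbits, in which $\Gamma_j$ is the positively oriented $x_3$-axis and $d\alpha(\partial_1,\partial_2)>0$. Put $\zeta:=x_1+ix_2$, and let $\rho(x_3)\ge0$ be a small nonzero bump function. For every $K$, a diffeomorphism supported in the chart and preserving $x_3$ carries the axis to the helix $\zeta=\rho(x_3)e^{iKx_3}$. As $K\to\infty$, the integral of $\alpha$ along this helix, divided by $K$, tends to
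\[
\frac1{2\pi}\int\Big(\oint_{|\zeta|=\rho(x_3)}\alpha\Big)\,dx_3 ,
\]
which is positive by Stokes' theorem. Taking $K$ large and using disjoint charts for the different orbits, we obtain \eqref{eq:periods}.

Let $\phi_t$ be the flow of $W$, and put $g:=\alpha(W)$. By the Poincar\'e recurrence theorem, every invariant probability measure is carried by the $\Gamma_j$. By \eqref{eq:periods}, $g$ has positive integral with respect to each such measure. It follows that
\[
g_T:=\frac1T\int_0^Tg\circ\phi_t\,dt
\]
is everywhere positive for large $T$. Otherwise, the normalized time measures on suitable long orbit segments would subconverge to an invariant probability measure for which $\int g\le0$. Now set
\[
h:=\frac1T\int_0^T\!\!\int_0^tg\circ\phi_s\,ds\,dt .
\]
Then $dh(W)=g_T-g$, so $(\alpha+dh)(W)=g_T>0$.
\end{proof}

The passage from Theorem \ref{thm:form} to Theorem \ref{thm:cylinder} is due to Tabachnikov and Tyurina \cite[Section 3.1]{tt}. We include it for completeness.

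\begin{proof}[\bf Proof of Theorem \ref{thm:cylinder}]
Parametrize $\Sigma$ by the inverse $\gamma\colon\S^n\to\Sigma$ of its unit normal, and let $L(u):=(d\gamma_u)^{-1}$. This is a positive symmetric operator on $u^\perp$. For a function $z$ on $\S^n$, the tangent space of the graph $u\mapsto(\gamma(u),z(u))$ is
\[
\big\{\big(Y,\langle L(u)\nabla z(u),Y\rangle\big):Y\in u^\perp\big\}.
\]
So the graph is skew if and only if $L(u)\nabla z(u)\ne L(-u)\nabla z(-u)$ for all $u$. Split $z$ into its even and odd parts $z_+$ and $z_-$. The condition becomes
\begin{equation}\label{eq:cylinder}
\nabla z_++B\,\nabla z_-\ne0,\qquad B(u):=\big(L(u)+L(-u)\big)^{-1}\big(L(u)-L(-u)\big).
\end{equation}
Note that $B(-u)=-B(u)$. Also, $B\equiv0$ exactly when $\gamma(u)+\gamma(-u)$ is constant, that is, when $\Sigma$ is centrally symmetric. If $n$ is even, \eqref{eq:cylinder} fails because every vector field on $\S^n$ has a zero. If $B\equiv0$, it fails at a maximum of $z_+$.

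Suppose now that $n$ is odd and $B\not\equiv0$, and let $B$ act on $1$-forms through the round metric. We claim that $B\,dz_-$ is not closed for some odd function $z_-$. Every germ of a function extends to an odd function, so otherwise $B\,d\psi$ would be closed for every germ $\psi$. Applying this to $\psi$ and to $\psi^2/2$ gives $d\psi\wedge B\,d\psi=0$, so $B$ is multiplication by a function $b$. Then $db\wedge d\psi=0$ for all $\psi$, so $b$ is constant. As $b$ is odd, it vanishes, which is a contradiction.

The form $B\,dz_-$ is invariant under the antipodal map, and $\mathbf{RP}^n$ has zero Euler characteristic. Theorem \ref{thm:form} thus supplies an even function $z_+$ that satisfies \eqref{eq:cylinder}.
\end{proof}

With Theorem \ref{thm:cylinder} in hand, the stretching argument of \cite{gs} shows that in the odd-dimensional convex case, spheres already detect quadrics.

\begin{cor}\label{cor:spheres}
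Let $n\ge3$ be odd. Suppose that a smooth connected hypersurface of $\R^{n+2}$ has definite second fundamental form at some point, and does not lie on a quadric. Then it contains an embedded skew $n$-sphere.
\end{cor}

\begin{proof}
The theorem of Maschke, Pick and Berwald \cite[Chapter II, Theorem 4.5]{ns} says that a nondegenerate hypersurface whose affine cubic form vanishes identically lies on a quadric. By Lemma \ref{lem:spread}, our hypersurface therefore has a point with definite second fundamental form and nonzero cubic form. Near that point it is affinely equivalent to the graph of $f=\frac12|x|^2+f_3(x)+O(|x|^4)$, where $f_3$ is a homogeneous cubic not divisible by $|x|^2$.

For small $\varepsilon$, the level set $\Sigma:=\{f=\varepsilon^2/2\}$ is an ovaloid with support function $\varepsilon-\varepsilon^2f_3(u)+O(\varepsilon^3)$. A centrally symmetric ovaloid has a support function with linear odd part, whereas $f_3|_{\S^n}$ is not linear. So $\Sigma$ is not centrally symmetric for small $\varepsilon$, and Theorem \ref{thm:cylinder} gives a skew sphere in $\Sigma\times\R$. Its Gauss map is an immersion, since that of $\Sigma$ is. The hypersurfaces $\{f(x)=\varepsilon^2/2+z/K\}$ are affine images of the graph, and converge smoothly on compact sets to $\Sigma\times\R$ as $K\to\infty$. By Lemma \ref{lem:diagonal}, they contain skew spheres for large $K$.
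\end{proof}

\appendix

\section{Degenerate Hypersurfaces}\label{app:degenerate}

The following examples show that Theorem \ref{thm:main} needs its hypothesis on the curvature. Their second fundamental forms can have any rank up to $n$. The longest chord argument appears in \cite{tab} for $n=1$.

\begin{prop}
Let $U\subset\R^n$ be open, and let $f$ be a $C^1$ function on $\R\times U$ that does not depend on the first coordinate. Then the graph of $f$ contains no $C^1$ skew brane.
\end{prop}

\begin{proof}
Let $j\colon N\to\R\times U$ be an immersion of a closed $n$-manifold. Some line parallel to the first axis meets $j(N)$ in two distinct points. If not, the projection of $j$ to $U$ would be locally injective, hence open by invariance of domain, which compactness forbids. Choose $p,q\in N$ so that $j(p)-j(q)$ is a longest chord in this direction. The map $(p,q)\mapsto j(p)-j(q)$ cannot be a submersion there, so $dj(T_pN)=dj(T_qN)$. Since $df$ takes the same value at $j(p)$ and $j(q)$, the lift has parallel tangent spaces at $p$ and $q$.
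\end{proof}

\section{Open Problems}

Any two quadratic forms on a line are proportional, so there are no twisted pairs when $n=1$. Our method therefore says nothing about negatively curved surfaces in $\R^3$. For $n\ge2$, it leaves only the hypersurfaces whose Gauss--Kronecker curvature vanishes identically.

\begin{question}
Which hypersurfaces with identically vanishing Gauss--Kronecker curvature contain skew branes?
\end{question}

We have produced branes of two topological types. One may ask how far the surrounding hypersurface restricts the others.

\begin{question}
Which manifolds embed as skew branes in a given non-quadric ovaloid of $\R^{n+2}$? Does the answer depend on the ovaloid?
\end{question}

\section{Historical Notes}

The relation between parallel tangent spaces on a quadric and critical points of $E$ goes back to White \cite{white} for spheres and to Tabachnikov \cite{tab} in general. Tabachnikov and Tyurina \cite{tt} obtained their examples by perturbing highly degenerate configurations, and their skew spheres already arise from destroying circles of critical points. Lemma \ref{lem:curves} is a Lyapunov--Schmidt argument in the same spirit. The duality in Lemma \ref{lem:push} is the standard test for abnormal curves of a distribution \cite{montgomery}. The averaging at the end of the proof of Theorem \ref{thm:form} is classical, and belongs to the circle of ideas in \cite{sullivan}. Characterizations of quadrics by their hyperplane sections, such as the one within the proof of Proposition \ref{prop:twisted}, are also classical in the convex setting. We gave a direct argument because we need a local statement for $C^2$ hypersurfaces of any signature.

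\end{document}
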